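\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\Vect}{\mathrm{Vec}}

\begin{document}

\title[Finitely many simple transitive $2$-representations]
{Weakly fiat $2$-categories with finitely many\\ simple transitive $2$-representations}
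\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether, in characteristic zero, semisimplicity is the only reason for a weakly
fiat $2$-category to have finitely many simple transitive $2$-representations. For the
$2$-category of projective objects in a finite tensor category, we prove that this is so
whenever the tensor category is Morita equivalent to a pointed one. In general it is
not so. We classify the simple transitive $2$-representations for a class of categories of
comodules over Nichols algebras and find non-semisimple finite tensor categories with only
finitely many indecomposable exact module categories. Among them are categories with
exactly two, categories of arbitrarily large complexity, and the representation category
of a quasi-Hopf algebra of dimension $648$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

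Finitary $2$-categories were introduced in \cite{MM1} as $2$-analogues of finite
dimensional algebras, and the role of simple modules is played by the simple transitive
$2$-representations of \cite{MM5}. A finite dimensional algebra has only finitely many simple
modules. The corresponding statement for $2$-categories can fail, even in the presence
of adjunctions. One would therefore like to know when the classification of simple
transitive $2$-representations has a finite answer.

The answer is finite for several important families. Mazorchuk, Miemietz and Zhang showed
this in \cite{MMZ} for $2$-categories of symmetric bimodules. Using the reduction to
$\cH$-cells from \cite{MMMZ}, they matched the simple transitive $2$-representations having a
given apex with module categories over $\mathrm{Rep}(G)$, for a finite abelian group $G$.
For Soergel bimodules of finite Coxeter type, the same role is played by Lusztig's asymptotic
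categories, see \cite{MMMTZ}. In both cases the problem is transferred to a \emph{fusion}
category, and finiteness follows from Ocneanu rigidity, see \cite{ENO}.

For non-semisimple finite tensor categories, the known classifications in characteristic
zero look different. Taft algebras and finite supergroups have continuous families of exact
module categories, see \cite[Section~4]{EO}, and so does the small quantum group of
$\mathfrak{sl}_2$, see \cite{Mo}. The contrast with symmetric bimodules is pointed out in
\cite{HM}. This suggests that, in characteristic zero, finiteness might force semisimplicity.
In positive characteristic it does not, as one sees from a cyclic group of prime order.

In this article we settle this question. To a non-semisimple finite tensor category
$\cC$ we attach the weakly fiat $2$-category $\sP_{\cC}$ generated by its projective
objects. Apart from the identity, it has a single $\cH$-cell. The simple transitive
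$2$-representations with this apex correspond to indecomposable exact $\cC$-module categories.
We call $\cC$ \emph{$2$-finite} if there are only finitely many of these.

Our first main result, Theorem~\ref{thmA}, shows that a single non-split extension between
invertible objects already produces a one-parameter family of simple transitive
$2$-representations. Hence a finite tensor category which is Morita equivalent to a pointed
one is $2$-finite if and only if it is semisimple. This covers all finite dimensional pointed
Hopf algebras and their duals, with no assumption on the group of group-like elements.

Our second main result, Theorem~\ref{thmB}, goes in the opposite direction. We consider
comodules, in a fusion category $\cD$, over a product of $r$ Nichols algebras in the
center of $\cD$. If certain twists differ from $1$, then the indecomposable exact module
categories are in bijection with pairs consisting of an indecomposable $\cD$-module category
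and a subset of $\{1,\dots,r\}$. The hypothesis holds for the quantum exterior and symmetric
algebras attached to $\mathfrak{sl}_N$ at any level $k\geq 2$. To our knowledge, this gives the
first non-semisimple $2$-finite tensor categories in characteristic zero.
Theorem~\ref{thmC} shows that such a category can have exactly two indecomposable exact module
categories, can have integral dimensions, and can have arbitrarily large complexity.

The study of comodule algebras through their coinvariants follows \cite{EO,AM,Mo}, and we rely
on the characterization of exact algebras in \cite{CSZ}. We do not claim the
Nichols algebras in our examples as new: they are categorical versions of the algebras attached to
Hecke symmetries in \cite{Gu}, see also \cite{MOV}. The new ingredient in Theorem~\ref{thmB} is that
the twist of the center obstructs all deformations of comodule algebras, in all Morita duals of
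$\cD$ at once. We do not obtain a criterion for $2$-finiteness valid for every finite tensor
category. In particular, we do not know whether a non-semisimple complex Hopf algebra
can have a $2$-finite representation category.

The paper is organized as follows. Section~\ref{s2} recalls exact module categories and
relates them to $2$-representations. Section~\ref{s3} constructs the one-parameter families.
Section~\ref{s4} contains the classification theorem and Section~\ref{s5} the examples.

\section{Preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

We work over $\mathbb{C}$ and follow \cite{EGNO} for tensor categories, which we assume to be
strict. Module categories are finite left module categories. For an algebra $A$ in a finite
tensor category $\cC$, we denote by $\cC_A$ the category of right $A$-modules in $\cC$. We write
$\iEnd(m)$ for the internal endomorphism algebra of an object $m$ of a module category.

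\subsection{Exact module categories}\label{s2.2}

A $\cC$-module category $\cM$ is \emph{exact} if $P\otimes m$ is projective for all projective
$P\in\cC$ and all $m\in\cM$. Its projective objects are then injective. Let $\mathbf{m}(\cC)$ be
the number of equivalence classes of indecomposable exact $\cC$-module categories, so that
$\cC$ is $2$-finite if and only if $\mathbf{m}(\cC)<\infty$. We use the following results.

\begin{enumerate}[(E1)]
\item Every $\cC$-module category is of the form $\cC_A$. If $\cM$ is indecomposable and
exact and $0\neq m\in\cM$, then $\cM\simeq\cC_A$ for $A=\iEnd(m)$, and $m$ corresponds to $A$.
See \cite[Section~7.10]{EGNO}.
\item The category $\cC_A$ is exact if and only if $A$ has no non-zero nilpotent ideal, if
and only if $A$ is a finite product of simple algebras. See \cite[Theorem~7.1]{CSZ}.
\item The number $\mathbf{m}(\cC)$ is invariant under Morita equivalence. A surjective tensor
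functor sends projective objects to projective objects. See \cite[Sections~2 and~3]{EO}.
\item Over a fusion category, the exact module categories are the semisimple ones. A fusion
category is $2$-finite, and its Morita duals are fusion categories with the same global and
Frobenius--Perron dimensions. See \cite{ENO}.
\end{enumerate}

An algebra in $\cC$ is a \emph{division algebra} if it is simple as a right module over itself.

\begin{lemma}\label{lem1}
If $A$ is a division algebra in $\cC$, then $\cC_A$ is indecomposable and exact. Every
indecomposable exact module category arises in this way, from only finitely many isomorphism
classes of division algebras.
\end{lemma}

\begin{proof}
A division algebra is simple, so $\cC_A$ is exact by (E2). It is indecomposable since it is
generated by the simple object $A$. By (E1), the division algebras which give $\cM$ are, up to
isomorphism, the algebras $\iEnd(m)$ for the finitely many simple objects $m$ of $\cM$.
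\end{proof}

\subsection{The $2$-category $\sP_{\cC}$ and its $2$-representations}\label{s2.3}

We refer to \cite{MM1,MM5,MM6} for weakly fiat $2$-categories and their cells. Recall that a
non-zero finitary $2$-representation is \emph{simple transitive} if it has no proper non-zero
invariant ideal. Its \emph{apex} is the maximal two-sided cell which does not annihilate it.

Let $\cC$ be a non-semisimple finite tensor category. Denote by $\sP_{\cC}$ the $2$-category
with one object whose morphism category is the additive closure of $\one$ and of the
projective objects of $\cC$. It is closed under duals, and duality has finite order up to
isomorphism by \cite{ENO2}. Thus $\sP_{\cC}$ is weakly fiat. It has two two-sided cells,
namely $\{\one\}$ and the set $\cH$ of indecomposable projectives, and $\cH$ is also a left
cell and a right cell. The following dictionary is known in various forms, compare \cite{St}.

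\begin{proposition}\label{prop2}
Passing to projective objects gives a bijection between equivalence classes of indecomposable
exact $\cC$-module categories and equivalence classes of simple transitive $2$-representations
of $\sP_{\cC}$ with apex $\cH$. Up to equivalence, there is exactly one further simple transitive
$2$-representation.
\end{proposition}

\begin{proof}
Let $\cM$ be indecomposable and exact, and let $f$ be a non-zero morphism between projectives in
$\cM$. For a non-zero projective $Q\in\cC$, the image of $Q\otimes f$ is non-zero, projective and
injective. So the invariant ideal generated by $f$ contains the identity of a non-zero object.
As $\cM$ is indecomposable, it contains all identities.

Conversely, let $\cM$ be the abelianization of a simple transitive $2$-representation with apex
$\cH$. Each projective object of $\cM$ is a summand of some $Q\,m$, with $Q\in\cC$ projective.
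A projective presentation $P_1\to P_0\to\one\to 0$ becomes split after tensoring with $Q$. Hence
it acts by an exact sequence on the projectives of $\cM$, and then on all of $\cM$. Taking
cokernels of projective presentations therefore extends the action to a $\cC$-module structure
on $\cM$. Write $\cM\simeq\cC_A$. If $K$ is a proper non-zero ideal of $A$, then the
morphisms $P\to P'$ of projectives with image in $P'K$ form a proper non-zero invariant ideal.
Thus $A$ is simple, and $\cM$ is indecomposable and exact. The two constructions are mutually
inverse.

A $2$-representation annihilated by $\cH$ factors through a $2$-category whose only
indecomposable $1$-morphism is $\one$, with endomorphism algebra $\mathbb{C}$. The latter has a
unique simple transitive $2$-representation.
\end{proof}

\section{Extensions between invertible objects}\label{s3}

\subsection{The algebra of an extension}\label{s3.1}

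Let $\cC$ be a finite tensor category and $g\in\cC$ an invertible object with
$\Ext^1(g,\one)\neq 0$. We write $g^n$ for $g^{\otimes n}$. Both $e\mapsto g\otimes e$ and
$e\mapsto e\otimes g$ are isomorphisms $\Ext^1(g,\one)\to\Ext^1(g^2,g)$. So we can choose
$e\neq 0$ and $q\in\mathbb{C}^{\times}$ with $g\otimes e=q\,(e\otimes g)$. Then
\begin{equation}\label{eq1}
g^a\otimes e\otimes g^b=q^a\,(e\otimes g^{a+b}),\qquad\text{for all } a,b\geq 0.
\end{equation}
Let $0\to\one\to E\to g\to 0$ represent $e$. Let $A$ be the algebra in the ind-completion
of $\cC$ obtained from the tensor algebra $T(E)$ by identifying $\one\subset E$ with the unit.

Denote by $A_n$ the image of $E^{\otimes n}$ in $A$, and set $A_{-1}=0$. This is the filtration
of the James construction. For $n\geq 1$, the object $A_n$ is the pushout of
$A_{n-1}\leftarrow Q_n\to E^{\otimes n}$, where $Q_n$ is the source of the $n$-fold pushout
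product of $\one\to E$. See the proof of \cite[Lemma~6.2]{SS}, which makes no use of symmetry.
As $\otimes$ is biexact, $Q_n$ is the kernel of $E^{\otimes n}\to g^n$. Consequently,
\begin{equation}\label{eq2}
A_0=\one,\qquad A_1=E,\qquad \mathrm{gr}\,A\cong T(g)=\bigoplus_{n\geq 0}g^n
\quad\text{as algebras.}
\end{equation}
The \emph{degree} of a simple subobject $S\subset A$ is the least $n$ with $S\subset A_n$.
If $S$ has degree $n$, then $S\cong g^n$.

\begin{lemma}\label{lem3}
The algebra $A$ has a simple subobject of positive degree. The number $q$ is a root of unity of
some order $\ell>1$, and $\ell$ divides the degree of each simple subobject of $A$.
\end{lemma}

\begin{proof}
Since $\cC$ is finite, an ind-object whose socle has finite length embeds into an injective
object of finite length. As $A$ has infinite length, so does its socle. This proves the first
claim.

Let $n\geq 1$ and filter $E^{\otimes n}$ by the number of tensor factors $\one$. The two top
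layers form an extension of $g^n$ by $n$ copies of $g^{n-1}$, with classes
$g^a\otimes e\otimes g^{n-1-a}$, for $0\leq a<n$. This extension maps onto $A_n/A_{n-2}$, and each
copy of $g^{n-1}$ maps identically onto $A_{n-1}/A_{n-2}$. By \eqref{eq1}, the class of
$A_n/A_{n-2}$ is
\begin{displaymath}
(1+q+\dots+q^{n-1})\,(e\otimes g^{n-1}).
\end{displaymath}
A simple subobject of degree $n$ splits this extension, which forces $1+q+\dots+q^{n-1}=0$.
In characteristic zero, this means that $q\neq 1$ and $q^n=1$.
\end{proof}

\begin{lemma}\label{lem4}
If $m\geq 1$ and $m\equiv 1\pmod{\ell}$, then $\Hom(g^m,A)=0$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem3} gives $g^m\cong g^n$, for some $n$ divisible by $\ell$. Then $d=|m-n|$
is positive and prime to $\ell$, and there is an isomorphism $\phi\colon g^d\to\one$. We have
$\phi\otimes g=\omega\,(g\otimes\phi)$, for some scalar $\omega$. Regard $e$ as a morphism of
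degree one in the derived category. The interchange law gives
\begin{displaymath}
\phi\circ(g^d\otimes e)=e\circ(\phi\otimes g),\qquad
\phi\circ(e\otimes g^d)=e\circ(g\otimes\phi).
\end{displaymath}
Together with \eqref{eq1}, this shows that $\omega=q^d$.

Next, $\phi\otimes g^d=\omega^d\,(g^d\otimes\phi)$, while
$\phi\circ(\phi\otimes g^d)=\phi\otimes\phi=\phi\circ(g^d\otimes\phi)$. Hence $\omega^d=1$, and so
$\ell$ divides $d^2$. This contradicts $\ell>1$.
\end{proof}

\begin{lemma}\label{lem5}
For each simple subobject $S\subset A$, we have $SA=AS$.
\end{lemma}

\begin{proof}
Let $S$ have degree $n$, let $s\colon g^n\to A$ have image $S$, and let $i\colon E\to A$ be the
inclusion. By Lemma~\ref{lem3} and \eqref{eq1}, we have $g^n\otimes e=e\otimes g^n$. So there is
an isomorphism $\sigma\colon g^n\otimes E\to E\otimes g^n$ which is the identity on the subobject
$g^n$. If $\mu$ is the multiplication of $A$, then
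\begin{displaymath}
\mu\circ(s\otimes i)-\mu\circ(i\otimes s)\circ\sigma\colon\; g^n\otimes E\to A
\end{displaymath}
vanishes on $g^n$ and hence factors through $g^{n+1}$. It is zero by Lemma~\ref{lem4}. Thus
$SE=ES$, and the claim follows since $E$ generates $A$.
\end{proof}

\subsection{A one-parameter family}\label{s3.2}

\begin{theorem}\label{thmA}
Let $\cC$ be a finite tensor category in which $\Ext^1(g,g')\neq 0$, for some invertible objects
$g$ and $g'$. Then $\cC$ contains pairwise non-isomorphic division algebras $A^{\lambda}$,
for $\lambda\in\mathbb{C}$. Consequently, $\sP_{\cC}$ has uncountably many equivalence classes
of simple transitive $2$-representations.
\end{theorem}

\begin{proof}
After tensoring with the inverse of $g'$, we are in the situation of Subsection~\ref{s3.1}.
Take a simple subobject of $A$ of positive degree. By \eqref{eq2}, its powers are again
simple subobjects of positive degree. Since $g$ has finite order, one of them is isomorphic to
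$\one$. This gives a morphism $z\colon\one\to A$ whose image has positive degree.

For $\lambda\in\mathbb{C}$, the right ideal $(z-\lambda)A$ is two-sided by Lemma~\ref{lem5}. By
\eqref{eq2}, it is proper and of finite colength. Choose a maximal two-sided ideal $K$ containing it
and let $p_{\lambda}\colon A\to A^{\lambda}:=A/K$ be the projection. The ideal $\mathrm{gr}\,K$ of
$T(g)$ equals $\bigoplus_{n\geq d}g^n$, for some $d\geq 1$. Hence $p_{\lambda}$ restricts to an
isomorphism of objects
\begin{equation}\label{eq3}
A_{d-1}\cong A^{\lambda}.
\end{equation}

By \eqref{eq3}, each simple subobject $S$ of $A^{\lambda}$ is the image of a simple subobject of $A$.
By Lemma~\ref{lem5}, $SA^{\lambda}$ is a non-zero two-sided ideal of the simple algebra $A^{\lambda}$,
so it is all of $A^{\lambda}$. Every non-zero right ideal contains some $S$. Therefore $A^{\lambda}$ is
a division algebra.

Let $f\colon A^{\lambda}\to A^{\lambda'}$ be an isomorphism of algebras. The restrictions of
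$f p_{\lambda}$ and $p_{\lambda'}$ to $E$ agree on $\one$, so they differ by a morphism
$g\to A^{\lambda'}$. This morphism is zero by \eqref{eq3} and Lemma~\ref{lem4}. As $E$ generates $A$, we get
$f p_{\lambda}=p_{\lambda'}$. Composing with $z$ gives $\lambda=\lambda'$. The last claim follows
from Lemma~\ref{lem1} and Proposition~\ref{prop2}.
\end{proof}

\begin{corollary}\label{cor7}
A finite tensor category which is Morita equivalent to a pointed one is $2$-finite if and only if
it is semisimple. In particular, this holds for $\mathrm{Rep}(H)$ whenever $H$ or $H^*$ is a finite
dimensional pointed Hopf algebra.
\end{corollary}

\begin{proof}
By (E3) and (E4), we may assume that the category is pointed. If it is not semisimple, then
Theorem~\ref{thmA} applies. If it is semisimple, then it is $2$-finite by (E4). Finally,
$\mathrm{Rep}(H)$ and $\mathrm{Rep}(H^*)$ are Morita equivalent, up to reversing the tensor product.
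\end{proof}

\begin{remark}\label{rem8}
Two-element $\cH$-cells without self-adjoint elements are studied in \cite[Section~4]{MMZ}. If the
cell $\cH$ of $\sP_{\cC}$ is of this kind, then the projective cover of $\one$ is not self-dual. Its
socle is then a non-trivial invertible object, see \cite[Section~2]{EO}, so $\cC$ is pointed. Hence
every such $\sP_{\cC}$ has infinitely many simple transitive $2$-representations.
\end{remark}

\section{Comodules over Nichols algebras and their $2$-representations}\label{s4}

\subsection{Twists}\label{s4.1}

Let $\cD$ be a pseudo-unitary fusion category, with its unique spherical structure for which all
dimensions are positive, see \cite[Section~8]{ENO}. Let $\cZ(\cD)$ be the center and
$F\colon\cZ(\cD)\to\cD$ the forgetful functor, which we often omit. We write
$c_{Z,X}\colon Z\otimes X\to X\otimes Z$ for the half-braiding of $Z\in\cZ(\cD)$, and $\theta$ for the
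twist of $\cZ(\cD)$. We call $Z$ \emph{$\theta$-free} if $1$ is not an eigenvalue of $\theta_Z$. The
following fact is standard.

\begin{lemma}\label{lem9}
If $Z$ is $\theta$-free, then $\Hom_{\cD}(FZ,\one)=0$.
\end{lemma}

\begin{proof}
Let $f\colon FZ\to\one$. Naturality of the half-braiding gives
$(f\otimes\id)\circ c_{Z,Z}=\id\otimes f$. The twist $\theta_Z$ is the right partial trace of
$c_{Z,Z}$, so closing up the right strand gives $f\circ\theta_Z=f$. As $\theta_Z-\id$ is invertible,
$f=0$.
\end{proof}

\subsection{Nichols algebras}\label{s4.2}

For $V\in\cZ(\cD)$, the tensor algebra $T(V)$ is a graded Hopf algebra in $\cZ(\cD)$ in which $V$ is
primitive. Let $J_n\subset V^{\otimes n}$ be the kernel of the braided symmetrizer. Then
$J=\bigoplus_n J_n$ is a Hopf ideal, and the primitive part of the \emph{Nichols algebra} $T(V)/J$ is
exactly $V$, see \cite{Sc1}. We say that it \emph{has a relation of degree $n$} if $J_n$ is not
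contained in the ideal $J_{<n}$ generated by $J_2,\dots,J_{n-1}$.

The next lemma is a categorical form of the invariance of relations under the full twist, compare
\cite{Fa}.

\begin{lemma}\label{lem10}
Let $V$ be simple, with twist $\vartheta\in\mathbb{C}^{\times}$. The image $R$ of $J_n$ in the Hopf
algebra $H=T(V)/J_{<n}$ is primitive, and $\theta_R=\vartheta^n\,\id_R$.
\end{lemma}

\begin{proof}
The Hopf algebra map $H\to T(V)/J$ is an isomorphism in degrees below $n$ and kills $R$. So the
components of the comultiplication of $R$ in bidegrees $(a,n-a)$, for $0<a<n$, vanish.

Let $\mu$ be the multiplication and $S$ the antipode of $H$. Let $\theta'$ be the endomorphism of $H$
given in degree $a$ by $\vartheta^{-a}\theta_H$. Both $u=S^2$ and $u=\theta'$ satisfy
$u\circ\mu=\mu\circ c_{H,H}^2\circ(u\otimes u)$, and both are the identity on $\one\oplus V$. As $V$
generates $H$, we get $S^2=\theta'$. On the primitive object $R$ we have $S=-\id$, hence
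$\theta'=\id$.
\end{proof}

\subsection{The category $\cC$}\label{s4.3}

Let $r\geq 1$ and let $V_1,\dots,V_r$ be simple objects of $\cZ(\cD)$, with twists
$\theta_1,\dots,\theta_r$ and Nichols algebras $B_1,\dots,B_r$. For the rest of this section, we assume
that each $B_i$ has finite length and that the following conditions hold.
\begin{enumerate}[(T1)]
\item Each $V_i\otimes V_i^*$ is the direct sum of $\one$ and a $\theta$-free object.
\item If $B_i$ has a relation of degree $n$, then $\theta_i^n\neq 1$.
\item If $i\neq j$, then $c_{V_j,V_i}c_{V_i,V_j}=\id$ and $\theta_i\theta_j\neq 1$.
\end{enumerate}
For $I\subset\{1,\dots,r\}$, set $V_I=\bigoplus_{i\in I}V_i$ and let $B_I$ be the braided tensor product
of the $B_i$ with $i\in I$. By (T3), this is a connected graded Hopf algebra in $\cZ(\cD)$, with primitive
part $V_I$. For the full set we write $V$ and $B$, and we denote the complement of $I$ by $I'$. Each $B_I$
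is both a Hopf subalgebra and a Hopf quotient of $B$.

Let $\cC=\cD^B$ be the category of right $B$-comodules in $\cD$. The half-braiding of $B$ makes it a finite
tensor category, see \cite{BLV,LW}. The objects with trivial coaction form a copy of $\cD$. For $M\in\cC$,
we denote the coaction by $\rho$ and the subobject of coinvariants by $M^0$. As $B$ is connected and graded,
$M\neq 0$ implies $M^0\neq 0$. In particular, all simple objects of $\cC$ lie in $\cD$, and the comodule
$B$ is not semisimple.

\subsection{Division algebras in $\cC$}\label{s4.4}

\begin{proposition}\label{prop11}
Let $A$ be an algebra in $\cC$ with $A^0=\one$. Then $A\cong B_I$ as an algebra in $\cC$, for some $I$.
\end{proposition}

\begin{proof}
By (T1) and Lemma~\ref{lem9}, each $FV_i$ is simple. For $i\neq j$, the twist of $V_i\otimes V_j^*$ is
$\theta_i\theta_j\neq 1$, so $FV_i\not\cong FV_j$. Hence every subobject of $FV$ is of the form $FV_I$.

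Let $A^1\subset A$ be the preimage of $(A/A^0)^0$. The morphism $\delta=\rho-\id\otimes 1$ maps $A^1$ to
$A^0\otimes B=B$, with kernel $A^0$. By coassociativity, its image is primitive. So the image is $FV_I$,
for some $I$. As $\cD$ is semisimple, $\delta$ has a section $V_I\to A^1$. We extend it to a homomorphism
$\varphi\colon T(V_I)\to A$ of algebras in $\cD$. Let $\pi\colon T(V_I)\to B$ be the natural map and
$\Delta$ the comultiplication. Then
\begin{equation}\label{eq4}
\rho\circ\varphi=(\varphi\otimes\pi)\circ\Delta,
\end{equation}
since both sides are algebra homomorphisms to $A\otimes B$ which agree on $V_I$.

We claim that $\varphi$ factors through $B_I$. Fix $i\in I$ and let $J$ be the defining ideal of $B_i$.
Assume that $\varphi(J)\neq 0$ and take the least $n$ with $\varphi(J_n)\neq 0$. Then $B_i$ has a relation of
degree $n$, and $\varphi$ induces a non-zero morphism on the object $R$ of Lemma~\ref{lem10}. Since $R$ is
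primitive and $\pi(R)=0$, Equation~\eqref{eq4} shows that $\varphi(R)\subset A^0=\one$. But $R$ is
$\theta$-free by (T2) and Lemma~\ref{lem10}. This contradicts Lemma~\ref{lem9}.

For $i\neq j$ in $I$, consider the image of $V_i\otimes V_j$ in $T(V_I)$ under $\id-c$. By (T3), it is
primitive and $\theta$-free, and it is killed by $\pi$. The same argument shows that it is killed by
$\varphi$. These objects and the ideals $J$ generate the kernel of $T(V_I)\to B_I$, so the claim is proved.
We obtain a homomorphism $\varphi\colon B_I\to A$ of algebras in $\cC$.

Corestrict the coaction of $A$ to $B_I$, and let $B_I$ act on the right via $\varphi$. Then $A$ is a
Hopf module over $B_I$. Let $A'$ be the subobject of $B_I$-coinvariants. By the fundamental theorem of Hopf
modules, see \cite{BLV}, multiplication gives an isomorphism $A'\otimes B_I\cong A$. It remains to show that
$A'=\one$.

As $B=B_I\otimes B_{I'}$ and the two factors centralize each other, $A'$ is the preimage of
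$A\otimes B_{I'}$ under $\rho$. In particular, it is a $B$-subcomodule. If $A'\neq\one$, then $A'/\one$ has
non-zero coinvariants, so $\delta(A'\cap A^1)\neq 0$. However, this object lies in $V_I\cap B_{I'}=0$.
\end{proof}

For an algebra $D$ in $\cD$, we give $D\otimes B_I$ the coaction of the second factor and the
multiplication defined by the half-braiding of $B_I$. It is an algebra in $\cC$.

\begin{proposition}\label{prop12}
Let $A$ be a division algebra in $\cC$. Then $D=A^0$ is a division algebra in $\cD$, and
$A\cong D\otimes B_I$ as an algebra in $\cC$. Here $I$ is the set of all $i$ such that the quotient $B_i$
of $B$ coacts non-trivially on $A$.
\end{proposition}

\begin{proof}
Let $K$ be a non-zero ideal of $D$. Then $KA$ is a non-zero right ideal of $A$, so $KA=A$. It follows that
$K^nA=A$ for all $n$, and $K$ is not nilpotent. By (E2) and (E4), the category $\cD_D$ is semisimple. The
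endomorphism algebra of $D$ in this category is $\Hom_{\cC}(\one,A)=\mathbb{C}$. So $D$ is a division algebra.

By (E4), the category $\cD'$ of $D$-$D$-bimodules in $\cD$ is a pseudo-unitary fusion category. For
$Z\in\cZ(\cD)$, let $\alpha(Z)=D\otimes Z$, with the right action of $D$ defined by the half-braiding.
By \cite{Sc2}, this gives a braided equivalence $\alpha\colon\cZ(\cD)\to\cZ(\cD')$. For a bimodule $M$, we have
$M\otimes_D\alpha(Z)=M\otimes Z$, and the half-braiding of $\alpha(Z)$ with $M$ is induced by $c_{Z,M}$.
The functor $\alpha$ preserves Frobenius--Perron dimensions. Hence it preserves the positive spherical
structures, and therefore the twists. So the objects $\alpha(V_i)$ again satisfy all assumptions of
Subsection~\ref{s4.3}.

The inclusion $D\subset A$ makes $A$ an algebra in $\cD'$. Since $D$ is coinvariant, the coaction
$A\to A\otimes B=A\otimes_D\alpha(B)$ is a morphism of bimodules. Thus $A$ is an $\alpha(B)$-comodule algebra
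in $\cD'$ whose coinvariants are the unit object. Proposition~\ref{prop11}, applied in $\cD'$, gives
$A\cong\alpha(B_I)=D\otimes B_I$. The description of $I$ can be read off from this isomorphism.
\end{proof}

\subsection{Simple transitive $2$-representations of $\sP_{\cC}$}\label{s4.5}

Let $\cN=\cD_D$ be an indecomposable semisimple $\cD$-module category and $I\subset\{1,\dots,r\}$.
Corestriction along $B\to B_{I'}$ is a surjective tensor functor $U_I\colon\cC\to\cD^{B_{I'}}$. Define
\begin{displaymath}
\cM(\cN,I):=(\cD^{B_{I'}})_D,
\end{displaymath}
where $D$ has the trivial coaction and $\cC$ acts through $U_I$. Up to equivalence, this depends only on
$\cN$ and $I$, because a Morita equivalence in $\cD$ is also one in $\cD^{B_{I'}}$.

\begin{theorem}\label{thmB}
Under the assumptions of Subsection~\ref{s4.3}, the assignment $(\cN,I)\mapsto\cM(\cN,I)$ is a bijection
from pairs, consisting of an equivalence class of indecomposable semisimple $\cD$-module categories and a
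subset of $\{1,\dots,r\}$, to equivalence classes of indecomposable exact $\cC$-module categories. Thus
$\cC$ is not semisimple and
\begin{displaymath}
\mathbf{m}(\cC)=2^r\,\mathbf{m}(\cD)<\infty.
\end{displaymath}
The $2$-category $\sP_{\cC}$ has exactly $2^r\,\mathbf{m}(\cD)+1$ equivalence classes of simple transitive
$2$-representations.
\end{theorem}

\begin{proof}
The algebra $D$ has no non-zero nilpotent ideal in $\cD^{B_{I'}}$, as all its subobjects lie in $\cD$. So
$\cM(\cN,I)$ is exact over $\cC$ by (E2) and (E3). The coinvariants of a non-zero object of $\cM(\cN,I)$ form a
non-zero subobject. Hence the semisimple objects of $\cM(\cN,I)$ form the $\cD$-module category $\cN$. In
particular, $\cM(\cN,I)$ is indecomposable and determines $\cN$.

Let $n\in\cN$ be simple. We may take $D$ to be its internal endomorphism algebra in $\cD$, so that $n$
corresponds to $D$. Let $A$ be its internal endomorphism algebra in $\cC$. Then $A^0=D$ as an algebra. For
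$M\in\cC$, morphisms $f\colon M\to D$ in $\cD$ correspond to comodule maps
$(f\otimes\id)\rho\colon M\to D\otimes B$. Moreover, $f$ is $B_{I'}$-colinear if and only if this map lands in
$D\otimes B_I$. Therefore
\begin{displaymath}
\Hom_{\cC}(M,A)\cong\Hom_{\cD^{B_{I'}}}(U_IM,D)\cong\Hom_{\cC}(M,D\otimes B_I).
\end{displaymath}
So $A\cong D\otimes B_I$ as an object, and hence, by Proposition~\ref{prop12}, as an algebra. As $n$ was
arbitrary, $\cM(\cN,I)$ also determines $I$. This proves injectivity. By (E1), it also shows that
$\cM(\cD_D,I)\simeq\cC_{D\otimes B_I}$, for each division algebra $D$ in $\cD$.

By Lemma~\ref{lem1} and Proposition~\ref{prop12}, every indecomposable exact $\cC$-module category is of this
form. This proves surjectivity. The remaining claims follow from (E4) and Proposition~\ref{prop2}.
\end{proof}

\section{A class of examples}\label{s5}

\subsection{Quantum exterior and symmetric algebras}\label{s5.1}

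Fix $N,k\geq 2$. Set $h=N+k$ and $q^x=\exp(\pi\mathrm{i}x/h)$. Let $\cV(N,k)$ be the modular category of
$\mathfrak{sl}_N$ at level $k$, that is, the semisimplified category of tilting modules for
$U_q(\mathfrak{sl}_N)$, see \cite[Section~3.3]{BK}. It is unitary by \cite{We}. Let $X$ be the vector
representation. We use the following standard facts.
\begin{itemize}
\item We have $X\otimes X=S^2X\oplus\Lambda^2X$. The braiding acts on these summands by $q^{1-1/N}$ and
$-q^{-1-1/N}$, respectively.
\item The twist of $X$ is $q^{N-1/N}$.
\item We have $X\otimes X^*=\one\oplus X_{\mathrm{ad}}$, where $X_{\mathrm{ad}}$ is simple with twist $q^{2N}$.
\end{itemize}

Let $\omega$ be one of the two numbers
\begin{displaymath}
\omega_{\Lambda}=-q^{-1+1/N},\qquad \omega_S=q^{1+1/N}.
\end{displaymath}
Let $\cE$ be a pointed fusion category and $g\in\cZ(\cE)$ an invertible object with $c_{g,g}=\omega\,\id$.
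For example, one can take $\cE=\Vect_{\mathbb{Z}/2Nh}$, with $g$ given by a generator and a character taking
the value $\omega$ on it. Set
\begin{displaymath}
\cD=\cV(N,k)\boxtimes\cE,\qquad V=X\boxtimes g\in\cZ(\cD).
\end{displaymath}

\begin{proposition}\label{prop14}
The Nichols algebra $B$ of $V$ has only quadratic relations. It equals
\begin{displaymath}
\bigoplus_{n=0}^{N}\Lambda^nX\boxtimes g^n\quad\text{if }\omega=\omega_{\Lambda},
\qquad\qquad
\bigoplus_{n=0}^{k}S^nX\boxtimes g^n\quad\text{if }\omega=\omega_S.
\end{displaymath}
The twist of $V$ satisfies $\theta_V^2\neq 1$, and the assumptions of Subsection~\ref{s4.3} hold with $r=1$.
\end{proposition}

\begin{proof}
The braiding of $V$ satisfies $(c+1)(c-t)=0$. Here $t=q^{-2}$ if $\omega=\omega_{\Lambda}$, and $t=q^2$ if
$\omega=\omega_S$. The $t$-eigenspace is $\Lambda^2X\boxtimes g^2$, respectively $S^2X\boxtimes g^2$. In both
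cases $t$ has order $h$.

For $n<h$, the Hecke algebra acting on $V^{\otimes n}$ is semisimple. The braided symmetrizer is then a non-zero
multiple of the idempotent projecting onto the common $t$-eigenspace of the braid generators. Its kernel is the
degree $n$ part of the ideal generated by the kernel of $c+1$. Its image is $\Lambda^nX\boxtimes g^n$,
respectively $S^nX\boxtimes g^n$.

Now $\Lambda^{N+1}X=0$, and $S^{k+1}X$ is negligible and so vanishes in $\cV(N,k)$. Since $N+1<h$ and $k+1<h$,
the quadratic algebra vanishes from this degree on. It therefore coincides with $B$.

The twist of $V$ is $\omega q^{N-1/N}$, which equals $-q^{N-1}$, respectively $q^{N+1}$. Its square differs
from $1$ because $0<N\pm 1<h$. This gives (T2). Condition (T1) holds because $q^{2N}\neq 1$.
\end{proof}

\subsection{Non-semisimple $2$-finite categories}\label{s5.2}

We need one more choice of $\cE$. Let $p$ be an odd prime and $\xi$ a primitive root of unity of order $p^2$.
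The pointed modular category on $\mathbb{Z}/p^2$ with quadratic form $a\mapsto\xi^{a^2}$ has a Lagrangian subgroup,
generated by $p$. By \cite{DGNO}, it is the center of $\cE_{\xi}=\Vect_{\mathbb{Z}/p}^{\psi}$, for some
$\psi\in H^3(\mathbb{Z}/p,\mathbb{C}^{\times})$. The class $\psi$ is non-trivial, since the group of invertible
objects of the center is cyclic. By \cite{Os2}, the regular module is the only indecomposable semisimple
$\cE_{\xi}$-module category.

\begin{theorem}\label{thmC}
For all $N,k\geq 2$, the category $\cD^B$ of Subsection~\ref{s5.1} and all its Deligne tensor powers are
non-semisimple and $2$-finite. Moreover:
\begin{enumerate}[$($i$)$]
\item\label{C1} There are $2$-finite tensor categories of arbitrarily large complexity.
\item\label{C2} There is a non-semisimple quasi-Hopf algebra of dimension $648$ whose category of representations
is $2$-finite.
\item\label{C3} There are infinitely many non-semisimple finite tensor categories $\cC$ with $\mathbf{m}(\cC)=2$.
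For each of them, $\sP_{\cC}$ has exactly three equivalence classes of simple transitive $2$-representations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_i$ be the copy of $V$ in the $i$-th factor of $\cZ(\cD)^{\boxtimes r}$. By Proposition~\ref{prop14}, these
objects satisfy (T1), (T2) and (T3). The associated category of comodules is $(\cD^B)^{\boxtimes r}$, so the first claim
follows from Theorem~\ref{thmB}.

The minimal projective resolution of $\one$ in $\cD^B$ is infinite, as projectives are injective. Its $r$-th external
power is the minimal resolution of $\one$ in $(\cD^B)^{\boxtimes r}$, and has at least $\binom{n+r-1}{r-1}$ summands
in degree $n$. So the complexity is at least $r$, which proves Claim~\eqref{C1}.

For Claim~\eqref{C2}, take $N=k=3$ and $\omega=\omega_{\Lambda}=\exp(8\pi\mathrm{i}/9)$. This is a primitive ninth root of
unity, so we may take $\cE=\cE_{\omega}$. The category $\cV(3,3)$ has three simple objects of dimension $1$, six of
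dimension $2$ and one of dimension $3$. The homogeneous components of $B$ have dimensions $1,2,2,1$. Thus $\cD^B$ is
integral, of Frobenius--Perron dimension $36\cdot 3\cdot 6=648$. By \cite[Section~2]{EO}, it is the representation
category of a quasi-Hopf algebra.

For Claim~\eqref{C3}, take $N=2$ and $h=p^2$, where $p$ is an odd prime. Write $X_0,\dots,X_{h-2}$ for the simple objects
of $\cV=\cV(2,h-2)$, and let $\cV_0$ be spanned by those of even index. The invertible object $Y=X_{h-2}$ has
self-braiding $\mathrm{i}^{h-2}$. As $h$ is odd, we have $\cV=\cV_0\boxtimes\langle Y\rangle$ and
$X=X_{h-3}\boxtimes Y$. The number
\begin{displaymath}
\xi=\mathrm{i}^{h-2}\,\omega_{\Lambda}=\exp\Big(\frac{2\pi\mathrm{i}}{h}\cdot\frac{h^2-1}{4}\Big)
\end{displaymath}
is a primitive root of unity of order $h$. Set $\cD=\cV_0\boxtimes\cE_{\xi}$ and $V=X_{h-3}\boxtimes g$, where
$g\in\cZ(\cE_{\xi})$ has self-braiding $\xi$. The braid group actions on the powers of $V$, and the twists of $V$ and
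$V\otimes V^*$, are the same as in Proposition~\ref{prop14} for $\omega_{\Lambda}$. Hence Theorem~\ref{thmB} applies
with $r=1$, and it remains to prove that $\mathbf{m}(\cD)=1$.

By \cite{Os1}, indecomposable semisimple $\cV$-module categories correspond to simply laced Dynkin diagrams with Coxeter
number $h$. As $h$ is odd, the regular module is the only one. If $\cN_0$ is an indecomposable semisimple
$\cV_0$-module category, then $\cN_0\boxtimes\langle Y\rangle\simeq\cV$, and restricting to $\cV_0$ shows that $\cN_0$ is
regular.

Now let $\cN$ be an indecomposable semisimple $\cD$-module category. Over $\cV_0$, it is a direct sum of copies of
$\cV_0$. The only invertible object of $\cV_0$ is $\one$. So the unit objects of these copies are exactly the simple
objects of $\cN$ whose internal endomorphism algebra in $\cV_0$ is trivial. They are therefore permuted by the simple
objects of $\cE_{\xi}$. This action of $\mathbb{Z}/p$ is free, since $\cE_{\xi}$ has only the regular module. For such an
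object $n$, it follows that $\iEnd(n)=\one$ in $\cD$. By (E1), we get $\cN\simeq\cD$.
\end{proof}

\begin{remark}\label{rem16}
The restriction $k\geq 2$ is necessary. For $k=1$, the object $V$ is invertible, so the category of comodules is pointed
and Corollary~\ref{cor7} applies.
\end{remark}

\begin{remark}\label{rem17}
Unlike for fusion categories, $2$-finiteness is not preserved by Deligne products. Let $\cC=\cD^B$ be as in
Subsection~\ref{s5.1}. Rescaling $V$ by $\lambda\in\mathbb{C}^{\times}$ defines a tensor autoequivalence $\Phi_{\lambda}$
of $\cC$ which is the identity on $\cD$. An isomorphism of tensor functors $\id\cong\Phi_{\lambda}$ restricts to one of
the finitely many tensor automorphisms of $\id_{\cD}$. Evaluating it on the non-split extension
$\one\oplus V\subset B$ shows that this restriction determines $\lambda$. Since $\cC$ has finitely many invertible objects,
only finitely many $\Phi_{\lambda}$ are inner. Twisting the regular bimodule category by the $\Phi_{\lambda}$ therefore
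gives infinitely many indecomposable exact module categories over the product of $\cC$ with its monoidal opposite.
\end{remark}

\begin{thebibliography}{MMMTZ}

\bibitem[AM]{AM} N.~Andruskiewitsch, M.~Mombelli. On module categories over finite-dimensional Hopf algebras.
J. Algebra {\bf 314} (2007).

\bibitem[BK]{BK} B.~Bakalov, A.~Kirillov, Jr. Lectures on tensor categories and modular functors.
University Lecture Series {\bf 21}, AMS, 2001.

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, A.~Virelizier. Hopf monads on monoidal categories.
Adv. Math. {\bf 227} (2011).

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman. Simple algebras and exact module categories.
Preprint, 2025.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik. Group-theoretical properties of nilpotent
modular categories. Preprint arXiv:0704.0195.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. Tensor categories.
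Mathematical Surveys and Monographs {\bf 205}, AMS, 2015.

\bibitem[ENO1]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik. On fusion categories. Ann. of Math. {\bf 162} (2005).

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, V.~Ostrik. An analogue of Radford's $S^4$ formula for finite tensor
categories. Int. Math. Res. Not. (2004).

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. Finite tensor categories. Mosc. Math. J. {\bf 4} (2004).

\bibitem[Fa]{Fa} X.~Fang. On defining ideals and differential algebras of Nichols algebras.
J. Algebra {\bf 346} (2011).

\bibitem[Gu]{Gu} D.~Gurevich. Algebraic aspects of the quantum Yang--Baxter equation.
Leningrad Math. J. {\bf 2} (1991).

\bibitem[HM]{HM} K.~Hristova, V.~Miemietz. Basic Hopf algebras and symmetric bimodules. arXiv:2207.12983.

\bibitem[LW]{LW} R.~Laugwitz, C.~Walton. Constructing non-semisimple modular categories with relative monoidal
centers. Int. Math. Res. Not. (2022).

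\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Simple transitive
$2$-representations of Soergel bimodules for finite Coxeter types. Proc. Lond. Math. Soc. {\bf 126} (2023).

\bibitem[MMMZ]{MMMZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, X.~Zhang. Analogues of centralizer subalgebras for fiat
$2$-categories and their $2$-representations. J. Inst. Math. Jussieu {\bf 19} (2020).

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik, M.~Vybornov. Quiver varieties and Lusztig's algebra.
Adv. Math. {\bf 203} (2006).

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary $2$-categories.
Compos. Math. {\bf 147} (2011).

\bibitem[MM2]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary $2$-categories.
Trans. Amer. Math. Soc. {\bf 368} (2016).

\bibitem[MM3]{MM6} V.~Mazorchuk, V.~Miemietz. Isotypic faithful $2$-representations of $\mathcal{J}$-simple fiat
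$2$-categories. Math. Z. {\bf 282} (2016).

\bibitem[MMZ]{MMZ} V.~Mazorchuk, V.~Miemietz, X.~Zhang. $2$-categories of symmetric bimodules and their
$2$-representations. arXiv preprint, 2019.

\bibitem[Mo]{Mo} M.~Mombelli. Module categories over pointed Hopf algebras. Math. Z. {\bf 266} (2010).

\bibitem[Os1]{Os1} V.~Ostrik. Module categories, weak Hopf algebras and modular invariants.
Transform. Groups {\bf 8} (2003).

\bibitem[Os2]{Os2} V.~Ostrik. Module categories over the Drinfeld double of a finite group.
Int. Math. Res. Not. (2003).

\bibitem[Sc1]{Sc1} P.~Schauenburg. A characterization of the Borel-like subalgebras of quantum enveloping algebras.
Comm. Algebra {\bf 24} (1996).

\bibitem[Sc2]{Sc2} P.~Schauenburg. The monoidal center construction and bimodules.
J. Pure Appl. Algebra {\bf 158} (2001).

\bibitem[SS]{SS} S.~Schwede, B.~Shipley. Algebras and modules in monoidal model categories.
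Proc. London Math. Soc. {\bf 80} (2000).

\bibitem[St]{St} M.~Stroi\'nski. Identity in the presence of adjunction. Int. Math. Res. Not. (2024).

\bibitem[We]{We} H.~Wenzl. $C^*$ tensor categories from quantum groups. J. Amer. Math. Soc. {\bf 11} (1998).

\end{thebibliography}

\end{document}
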